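\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A Short Proof of Cauchy's Theorem\\ for Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0em}%
{\baselineskip}{-0em}{\bfseries\normalsize}}
\makeatother

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{defn}{Definition}

\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\qexp}{\operatorname{qexp}}
\newcommand{\ot}{\otimes}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Kashina, Sommerh\"auser, and Zhu showed that every prime factor of the
dimension of a semisimple Hopf algebra in characteristic zero is a factor of
its exponent. We derive this theorem from the traces of a single operator and
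of one of its powers, without the canonical tensor and without Galois theory.
The same idea gives the corresponding theorem for the quasi-exponent of an
arbitrary finite-dimensional complex Hopf algebra.
\end{abstract}

\section*{Introduction}
Let $G$ be a finite group and $p$ a prime. There are $|G|^{p-1}$ sequences of
$p$ group elements with product~$1$, and cyclic rotation permutes them. By
counting fixed points, J.~H.~McKay obtained Cauchy's theorem: If $p$
divides~$|G|$, then it divides the exponent of~$G$ (cf.~\cite{McKay}).

P.~Etingof and S.~Gelaki asked whether the same is true for semisimple Hopf
algebras (cf.~\cite{EGExp}, Qu.~5.1). Y.~Kashina, Y.~Sommerh\"auser, and
Y.~Zhu gave an affirmative answer, first for $p=2$ (cf.~\cite{KSZSelf},
Cor.~4) and then in general (cf.~\cite{KSZ}, Thm.~3.4). For a Hopf
algebra~$H$ of dimension~$n$ and exponent~$d$, their proof concerns the
$p$-th Frobenius-Schur indicator~$\nu_p$ of the regular representation.
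Stripped of everything dispensable, it has four steps:
\begin{enumerate}
\item $\nu_p$ is the trace of the rotation on the invariants of~$H^{\ot p}$.
\item $n\nu_p$ is the trace of the $p$-th power of a second operator, the
multiplication by the canonical tensor on $H \ot H^*$, which has order~$d$.
\item If $p \nmid d$, the automorphism $\zeta \mapsto \zeta^p$ of the $d$-th
cyclotomic field therefore takes $\nu_1=1$ to~$\nu_p$, so that $\nu_p=1$.
\item Reducing the first trace modulo~$p$ gives $1 \equiv n^{p-1} \pmod p$.
\end{enumerate}
The later proofs known to us all keep the Galois action. This applies to the
versions for quasi-Hopf algebras (cf.~\cite{NS}, Thm.~8.4) and for spherical
fusion categories (cf.~\cite{BNRW}, Thm.~3.9), and to the recent version for
Brauer traces due to X.~Guo, Y.~Li, and W.~Lu (cf.~\cite{GLL}, Thm.~2.1 and
Prop.~4.2), which follows the four steps above.

The point of this note is that the second and third steps can be deleted.
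Instead of $p$ tensor factors, we rotate $q$ of them, where $q$ is a power
of~$p$ that is congruent to~$1$ modulo~$d$. The reduction modulo~$p$ works
for~$q$ just as it does for~$p$, but the equation $\nu_q=1$ now holds by the
very definition of the exponent. The first and last steps, which we prove in
full, are taken from~\cite{KSZ}, and it is folklore that McKay's count works
for sequences of any prime power length. Our contribution is the choice of
that length. Prime powers congruent to~$1$ modulo a given number also occur
in~\cite{GLL}, Sec.~3, where the prime is the characteristic of the base field
and the purpose is to compute Brauer traces.

Section~\ref{Sec:Cauchy} contains the proof, which is complete at the end of
Paragraph~\ref{Cauchy}, followed by the passage to positive characteristic.
Section~\ref{Sec:Quasi} is a supplement on which the proof does not depend.
There we use the same choice of length to remove the assumption of
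semisimplicity.

Unless we say otherwise, $H$ is a semisimple Hopf algebra of dimension~$n$
over a field~$K$ of characteristic zero, with counit~$\varepsilon$ and
antipode~$S$. Iterated coproducts are written
$\Delta^m(h) = h_{(1)} \ot \dots \ot h_{(m)}$. We need two classical facts,
both of which are also used in~\cite{KSZ}. By Maschke's theorem
(cf.~\cite{M}, Thm.~2.2.1), there is an element $\Lambda \in H$ with
$$h\Lambda = \Lambda h = \varepsilon(h)\Lambda \qquad\qquad
\varepsilon(\Lambda)=1$$
for all $h \in H$. By the work of R.~G.~Larson and D.~E.~Radford, we have
$S^2=\id$, and consequently this integral is cocommutative
(cf.~\cite{LR2}, Thm.~3.3; \cite{LR1}, Thm.~4 and Prop.~2(b)):
$$\Lambda_{(1)} \ot \Lambda_{(2)} = \Lambda_{(2)} \ot \Lambda_{(1)}$$
Statements carry the number of the paragraph that contains them.

\section{Cauchy's Theorem} \label{Sec:Cauchy}
\subsection[The exponent]{} \label{Exponent}
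The $m$-th Sweedler power of $h \in H$ is
$h^{[m]} := h_{(1)} h_{(2)} \cdots h_{(m)}$. The map $h \mapsto h^{[m]}$ is
thus the $m$-th power of $\id_H$ in the convolution algebra $\End(H)$, whose
unit is $h \mapsto \varepsilon(h)1$.
\begin{defn}
The exponent $\exp(H)$ is the order of $\id_H$ under convolution, i.e., the
least $d \ge 1$ with $h^{[d]} = \varepsilon(h)1$ for all $h \in H$.
\end{defn}
The exponent is known to be finite (cf.~\cite{EGExp}, Thm.~4.3). As for any
element of finite order, we have
\begin{equation} \label{Period}
h^{[m]} = h \qquad \text{if} \quad m \equiv 1 \pmod{\exp(H)}
\end{equation}

\subsection[The rotation]{} \label{Rotation}
Let $\chi(h)$ be the trace of left multiplication by~$h$ on~$H$. Left
multiplication by~$\Lambda$ is a projection onto the line $K\Lambda$, so
$\chi(\Lambda)=1$. For $m \ge 2$, let $L$ be left multiplication by
$\Delta^m(\Lambda)$ on~$H^{\ot m}$, and let $\alpha$ be the rotation
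$$\alpha(h_1 \ot h_2 \ot \dots \ot h_m) := h_2 \ot \dots \ot h_m \ot h_1$$
The operator that we use is $A := \alpha \circ L$ (cf.~\cite{KSZ}, Par.~2.3).
\begin{lemma}
The operator $A^m$ is idempotent, and we have
$$\Tr(A^m) = n^{m-1} \qquad\qquad \Tr(A) = \chi(\Lambda^{[m]})$$
\end{lemma}
\begin{proof}
Applying $\Delta^{m-1} \ot \id$ to
$\Lambda_{(1)} \ot \Lambda_{(2)} = \Lambda_{(2)} \ot \Lambda_{(1)}$ shows that
the algebra automorphism~$\alpha$ fixes $\Delta^m(\Lambda)$, and so commutes
with~$L$. Since $\alpha^m=\id$ and $\Lambda^2=\Lambda$, we get $A^m=L=L^2$.

Put $V:=H^{\ot(m-1)}$, with the diagonal action. The map
$h \ot v \mapsto h_{(1)} \ot h_{(2)}.v$ on $H \ot V$ has the inverse
$h \ot v \mapsto h_{(1)} \ot S(h_{(2)}).v$, and it transforms the action
of~$H$ on the first factor alone into the diagonal action. Hence
$\Tr(L) = \chi(\Lambda)\dim(V) = n^{m-1}$.

Finally, if $f_1,\dots,f_m$ are endomorphisms of~$H$, written as matrices,
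then
\begin{align*}
\Tr(\alpha \circ (f_1 \ot \dots \ot f_m))
&= \sum_{i_1,\dots,i_m} (f_2)_{i_1 i_2} \cdots (f_m)_{i_{m-1} i_m}
(f_1)_{i_m i_1} \\
&= \Tr(f_1 \circ f_2 \circ \dots \circ f_m)
\end{align*}
Taking left multiplication by~$\Lambda_{(k)}$ for~$f_k$ gives
$\Tr(A)=\chi(\Lambda^{[m]})$.
\end{proof}

\subsection[Cauchy's theorem]{} \label{Cauchy}
It remains to choose~$m$.
\begin{thm}
Every prime factor of $\dim(H)$ divides $\exp(H)$.
\end{thm}
\begin{proof}
Let $p$ be a prime that does not divide $\exp(H)$. Then some power $q>1$
of~$p$ is congruent to~$1$ modulo $\exp(H)$, and $\Lambda^{[q]}=\Lambda$
by~\eqref{Period}. For $m=q$, Lemma~\ref{Rotation} therefore gives
$\Tr(A)=1$ and $\Tr(A^q)=n^{q-1}$.

As $A^q$ is idempotent, each eigenvalue~$\lambda_i$ of~$A$ in an algebraic
closure of~$K$ is zero or a root of unity, and so is an algebraic integer.
Taking $q$-th powers is additive modulo~$p$ in every commutative ring. In the
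ring of algebraic integers, we thus have
$$1 = \Big(\sum_i \lambda_i\Big)^q \equiv \sum_i \lambda_i^q = n^{q-1}
\pmod p$$
The rational number $(n^{q-1}-1)/p$ is therefore an algebraic integer, hence
an integer. It follows that $p$ does not divide~$n$.
\end{proof}
If $H$ is the ring of functions on a finite group~$G$, the image of~$L$ is the
space of functions on the set of $q$-tuples with product~$1$. The proof then
says that $(1,\dots,1)$ is the only such tuple fixed by the rotation, because
$g^q=g$ for all $g \in G$, while the length of every other orbit is a multiple
of~$p$.

\subsection[Positive characteristic]{} \label{PosChar}
As in \cite{KSZ}, Cor.~3.4, the theorem passes to positive characteristic by
lifting. We use the same three published results as that proof, but compare
the exponents by a geometric series instead of lifting roots of unity.
\begin{corollary}
If $H$ is a semisimple and cosemisimple Hopf algebra over a field~$K$ of
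characteristic $\ell>0$, then every prime factor of $\dim(H)$ divides
$\exp(H)$.
\end{corollary}
\begin{proof}
Extension of scalars affects neither the hypotheses nor the two invariants, so
let $K$ be algebraically closed. Let $R$ be its ring of Witt vectors, a
discrete valuation ring with maximal ideal $\ell R$ whose quotient field~$F$
has characteristic zero. The three results are the following:
\begin{enumerate}
\item $\ell$ does not divide $n=\dim(H)$ (cf.~\cite{LR1}, Thm.~2).
\item There is a Hopf algebra~$B$ over~$R$, free of rank~$n$, such that
$B/\ell B \cong H$ and $B_F := B \ot_R F$ is semisimple
(cf.~\cite{EGLift}, Thm.~2.1).
\item $\exp(B_F)$ divides $s:=n^3$ (cf.~\cite{EGExp}, Thm.~4.3).
\end{enumerate}
In the convolution algebra $\End_R(B)$, let $x$ be the $\exp(H)$-th power
of~$\id_B$. Then $x \equiv 1$ modulo~$\ell$, and
$$(1+x+\dots+x^{s-1})(x-1) = x^s-1 = 0$$
The first factor is congruent to the unit $s \in R$ modulo~$\ell$, so
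multiplication by it has invertible determinant. Hence $x=1$, which means that
$\exp(B_F)$ divides $\exp(H)$. Now apply Theorem~\ref{Cauchy} to~$B_F$.
\end{proof}

\section{The Quasi-Exponent} \label{Sec:Quasi}
\subsection[The quasi-exponent]{} \label{Quasi}
In this section, $H$ is any Hopf algebra of finite dimension~$n$ over the
complex numbers. Etingof and Gelaki consider the twisted Sweedler powers
$$T_r(h) := h_{(1)} S^{-2}(h_{(2)}) \cdots S^{-2(r-1)}(h_{(r)})
\qquad\qquad T_0(h) := \varepsilon(h)1$$
\begin{defn}
The quasi-exponent $\qexp(H)$ is the least $d \ge 1$ such that
$\sum_{k=0}^N (-1)^k \binom{N}{k} T_{dk} = 0$ for some $N \ge 1$.
\end{defn}
They prove that $d=\qexp(H)$ exists, that it equals $\exp(H)$ if $H$ is
semisimple, and that $S^{2d}=\id$ (cf.~\cite{EGQuasi}, Rem.~2.2, Cor.~2.4, and
Prop.~2.5). By the last property, $T_{dk}$ is the $k$-th convolution power
of~$T_d$. The definition then says that $T_d-T_0$ is nilpotent under
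convolution, so $T_{dk}$ is a polynomial function of~$k$ by the binomial
theorem. In place of~\eqref{Period}, we therefore have a complex
polynomial~$P$ such that
$$\Tr(T_{m-1} \circ S^{-1}) = P(m) \qquad \text{if} \quad m \ge 1
\text{ and } m \equiv 1 \pmod d$$

\subsection[The twisted rotation]{} \label{Twisted}
The substitute for Lemma~\ref{Rotation} adapts a computation from \cite{KSZ},
Prop.~2.5, which K.~Shimizu extended to the nonsemisimple case
(cf.~\cite{Sh}, Sec.~3.1). He twists the tensor factor that is moved to the
end. We twist all the other factors, so that the $m$-th power of the rotation
becomes the identity.
\begin{prop}
If $m>1$ and $m \equiv 1 \pmod d$, then $P(m)$ is a sum of $n^{m-1}$ terms,
each of which is an $m$-th root of unity.
\end{prop}
\begin{proof}
For $H$-modules $X$ and~$Y$, the subspace $\ker(\varepsilon).(X \ot Y)$ is
spanned by the elements
\begin{equation} \label{Relation}
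h.x \ot y - x \ot S(h).y
\end{equation}
Indeed, they lie in this subspace because
$h.x \ot y = h_{(1)}.(x \ot S(h_{(2)}).y)$, and modulo their span we have
$h.(x \ot y) \equiv x \ot S(h_{(1)})h_{(2)}.y = \varepsilon(h)\, x \ot y$.

Put $r:=m-1$, $V:=H^{\ot r}$, and
$C := H^{\ot m}/(\ker(\varepsilon).H^{\ot m})$. Write $\sigma$ for the Hopf
algebra automorphism $S^{-2}$ and for its tensor powers, and define an
endomorphism of~$H^{\ot m}$ by
$$\gamma: H \ot V \to V \ot H, \quad x \ot v \mapsto \sigma(v) \ot x$$
It sends $hx \ot v - x \ot S(h).v$ to
$\sigma(v) \ot hx - S^{-1}(h).\sigma(v) \ot x$, which up to sign is again of
the form~\eqref{Relation}. So $\gamma$ acts on~$C$. Moreover, $\gamma^m$
applies $S^{-2(m-1)}=\id$ to each tensor factor, so $\gamma^m=\id$. It now
suffices to show that $C$ has dimension~$n^{m-1}$ and that $\gamma$ has
trace~$P(m)$ on~$C$.

By~\eqref{Relation}, the map $x \ot v \mapsto S(x).v$ induces an isomorphism
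$C \to V$, with inverse induced by $v \mapsto 1 \ot v$. This gives the
dimension. Transported to~$V$, the operator~$\gamma$ becomes
$$x_1 \ot \dots \ot x_r \mapsto
y_{(1)}\sigma(x_2) \ot \dots \ot y_{(r-1)}\sigma(x_r) \ot y_{(r)}$$
where $y:=S^{-1}(x_1)$. In terms of dual bases $(b_i)$ and $(b_i^*)$, its
trace is
$$\sum_{i_1,\dots,i_r} b^*_{i_1}(y_{(1)}\sigma(b_{i_2})) \cdots
b^*_{i_{r-1}}(y_{(r-1)}\sigma(b_{i_r})) \; b^*_{i_r}(y_{(r)})$$
where now $y=S^{-1}(b_{i_1})$. We sum over $i_r,\dots,i_2$ in this order,
using $\sum_i b_i^*(z)b_i=z$ each time. What remains is
$$\sum_{i_1} b^*_{i_1}\big(y_{(1)}\sigma(y_{(2)}) \cdots
\sigma^{r-1}(y_{(r)})\big) = \Tr(T_r \circ S^{-1}) = P(m)$$
as required.
\end{proof}

\subsection[The general theorem]{} \label{General}
Although $P$ is not obviously constant, its values at high powers of a
prime~$p$ are $p$-adically close to~$P(0)$. This is enough for the following
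result, which we have not seen in the literature. The nearest statement known
to us is \cite{GLL}, Prop.~4.2. It concerns the untwisted canonical tensor in
positive characteristic, and assumes that $p$ does not divide the rank of a
certain idempotent.
\begin{thm}
For a finite-dimensional complex Hopf algebra~$H$, every prime factor of
$\dim(H)$ divides $\qexp(H)$.
\end{thm}
\begin{proof}
By Proposition~\ref{Twisted}, $P$ takes algebraic values at infinitely many
integers, so its coefficients are algebraic by interpolation. Let $p$ be a
prime that does not divide~$d$. Extend the $p$-adic valuation to the field of
algebraic numbers, and write $a \equiv b$ if $a-b$ has positive valuation. Put
$\delta_p:=0$ if $p$ divides~$n$, and $\delta_p:=1$ otherwise.

Choose a power $q>1$ of~$p$ that is congruent to~$1$ modulo~$d$ and so large
that $P(q) \equiv P(0)$. Raising the sum in Proposition~\ref{Twisted} to the
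$q$-th power and using Fermat's little theorem, we obtain
$$P(q)^q \equiv n^{q-1} \equiv \delta_p = \delta_p^q$$
The $q$-th power map of the residue field is injective, so
$P(0) \equiv P(q) \equiv \delta_p$.

In particular, $P(0)-1$ has positive valuation above every prime that does not
divide~$nd$. For a nonzero algebraic number, this can happen only for finitely
many primes, so $P(0)=1$. But then $\delta_p=1$ for every prime~$p$ that does
not divide~$d$, which is the assertion.
\end{proof}
If $H$ is pointed, then $\qexp(H)$ is the exponent of the group $G(H)$ of
grouplike elements (cf.~\cite{EGQuasi}, Thm.~4.6). We conclude:
\begin{corollary}
For a finite-dimensional pointed complex Hopf algebra~$H$, every prime factor
of $\dim(H)$ divides $|G(H)|$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BNRW} P.~Bruillard, S.-H.~Ng, E.~C.~Rowell, Z.~Wang: Rank-finiteness
for modular categories, J.~Amer. Math. Soc.~29 (2016), 857--881.

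\bibitem{EGLift} P.~Etingof, S.~Gelaki: On finite-dimensional semisimple and
cosemisimple Hopf algebras in positive characteristic, Internat. Math. Res.
Notices 1998, no.~16, 851--864.

\bibitem{EGExp} P.~Etingof, S.~Gelaki: On the exponent of finite-dimensional
Hopf algebras, Math. Res. Lett.~6 (1999), 131--140.

\bibitem{EGQuasi} P.~Etingof, S.~Gelaki: On the quasi-exponent of
finite-dimensional Hopf algebras, Math. Res. Lett.~9 (2002), 277--287;
numbering as in arXiv:math/0109196.

\bibitem{GLL} X.~Guo, Y.~Li, W.~Lu: A cyclic trace formula and the
classification of Hopf algebras of prime dimension, preprint,
arXiv:2612.40999.

\bibitem{KSZSelf} Y.~Kashina, Y.~Sommerh\"auser, Y.~Zhu: Self-dual modules of
semisimple Hopf algebras, J.~Algebra~257 (2002), 88--96.

\bibitem{KSZ} Y.~Kashina, Y.~Sommerh\"auser, Y.~Zhu: On higher Frobenius-Schur
indicators, Mem. Amer. Math. Soc.~181 (2006), no.~855; arXiv:math/0311199.

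\bibitem{LR1} R.~G.~Larson, D.~E.~Radford: Semisimple cosemisimple Hopf
algebras, Amer. J.~Math.~110 (1988), 187--195.

\bibitem{LR2} R.~G.~Larson, D.~E.~Radford: Finite dimensional cosemisimple
Hopf algebras in characteristic~0 are semisimple, J.~Algebra~117 (1988),
267--289.

\bibitem{McKay} J.~H.~McKay: Another proof of Cauchy's group theorem, Amer.
Math. Monthly~66 (1959), 119.

\bibitem{M} S.~Montgomery: Hopf algebras and their actions on rings, CBMS
Regional Conf. Ser. in Math.~82, Amer. Math. Soc., Providence, 1993.

\bibitem{NS} S.-H.~Ng, P.~Schauenburg: Frobenius-Schur indicators and
exponents of spherical categories, Adv. Math.~211 (2007), 34--71.

\bibitem{Sh} K.~Shimizu: On indicators of Hopf algebras, Israel J.~Math.~207
(2015), 155--201; arXiv:1106.2936.

\end{thebibliography}

\end{document}
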